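# Locally geometric outer Galois actions, division values, and a Fontaine–Mazur theorem for elliptic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a number field and $p$ a prime. We consider finitely ramified outer actions of $G_K$ on the pro-$p$ fundamental group of a once-punctured torus which, at each place above $p$, come from an elliptic curve over the completion. We show that these local curves all descend to a single elliptic curve over $K$, whose Tate module is the abelianisation of the given action. There is no hypothesis on $K$, on $p$, on the reduction of the local curves or on the image of Galois, and no automorphic forms are used. The transcendence input is the $p$-adic Schanuel Conjecture, a proof of which has recently been announced. We also obtain a criterion, in terms of $S$-units, for a two-dimensional Galois representation to be a Tate module, and an application to Selmer sections.

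**Contents.** 1. Introduction. 2. Local curves and their division values. 3. Logarithms of units. 4. Negligible representations. 5. Recovering the curve. 6. Selmer sections.

## 1. Introduction

Fix a prime $p$, and let $E$ be an elliptic curve over a field $k$ of characteristic $0$, with origin $O$. The geometric pro-$p$ fundamental group of $E\smallsetminus\{O\}$ is free of rank $2$, and its abelianisation is the Tate module $T_pE$. The Galois group $G_k$ acts on it by outer automorphisms, preserving the conjugacy class of inertia groups at $O$. Such actions can be discussed without reference to a curve.

**Definition 1.1.** Let $\Pi$ be the free pro-$p$ group on two generators, let $I\subset\Pi$ be the closed subgroup generated by their commutator, and put $T=\Pi^{\mathrm{ab}}$. An *outer action of type $(1,1)$* over $k$ is a continuous homomorphism $\rho\colon G_k\to\mathrm{Out}(\Pi)$ preserving the conjugacy class of $I$. It *comes from* an elliptic curve $E/k$ if some isomorphism of $\Pi$ with the geometric pro-$p$ fundamental group of $E\smallsetminus\{O\}$ takes $I$ to an inertia group and $\rho$ to the natural outer action.

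Over a number field, an action which comes from a curve is finitely ramified, and its restriction to each decomposition group comes from a curve over the local field. We are interested in the converse.

This question has the same shape as the $S$-Selmer Section Conjecture of Betts, Kumpitsch and Lüdtke [BKL]. That conjecture predicts that a Galois section of a hyperbolic curve which is induced by a local point at every place, integral outside $S$, is induced by an $S$-integral point. Here we are not even given a curve on which to look for a point. The question is also a non-abelian relative of the Fontaine–Mazur Conjecture [FM].

We use the following result as a black box.

**Theorem 1.2** ($p$-adic Schanuel Conjecture; announced in [OAI, Theorem A], see [An, §3]). *If $x_1,\dots,x_n\in\mathbb C_p$ are linearly independent over $\mathbb Q$ and lie in the disc of convergence of the exponential, then $\mathbb Q(x_1,\dots,x_n,\exp x_1,\dots,\exp x_n)$ has transcendence degree at least $n$.*

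The announcement is very recent, and we have not checked its proof. Theorem 1.2 enters only through Lemma 3.1, and the reader may prefer to treat it as a hypothesis in the three results below.

**Theorem A.** *Let $K$ be a number field, and let $\rho$ be an outer action of type $(1,1)$ over $K$ which is unramified outside a finite set of places. Suppose that for each place $v\mid p$ the restriction $\rho|_{G_v}$ comes from an elliptic curve $E_v/K_v$. Then there is an elliptic curve $E/K$ such that*
$$E\otimes_KK_v\cong E_v\quad\text{for all }v\mid p,\qquad\text{and}\qquad T\cong T_pE\quad\text{as $G_K$-modules}.$$

For example, an elliptic curve over $\mathbb Q_p$ is defined over $\mathbb Q$ if and only if its outer action extends to a finitely ramified outer action of type $(1,1)$ over $\mathbb Q$.

**Remark 1.3.** We do not assume that the $j$-invariants of the $E_v$ are algebraic, that the Frobenius traces on $T$ are algebraic, or that $\rho$ factors through the fundamental group of the moduli stack $\mathcal M_{1,1}$. Nothing beyond finite ramification is required at the places away from $p$.

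The non-abelian structure, on the other hand, is essential. Suppose that $E/\mathbb Q$ has good ordinary reduction at $p$ and a Serre–Tate parameter $q$ of infinite order. The deformations with parameters $q^u$, for $u\in\mathbb Z_p^\times$, all have the same Tate module over $\mathbb Q_p$, but only countably many of them are defined over $\mathbb Q$.

Theorem A is deduced from a statement about two-dimensional representations. Let $\psi$ denote the $p$th division polynomial of an elliptic curve. The ratios $\psi(x)/\psi(y)$, for torsion points $x,y$ of $p$-power order greater than $p$, are its *division values*. For a curve over a number field they are $S$-units.

**Theorem B.** *Let $T$ be a free $\mathbb Z_p$-module of rank $2$ with a continuous action of $G_K$ and an equivariant isomorphism $\bigwedge^2T\cong\mathbb Z_p(1)$. Let $K_n$ be the field cut out by $T/p^nT$. Suppose given, for each $v\mid p$, an elliptic curve $E_v/K_v$ and a $G_v$-equivariant isomorphism $T\cong T_pE_v$ respecting the Weil pairing. Then the following are equivalent.*

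1. *These data come from an elliptic curve over $K$.*
2. *There is a finite set of primes $S$ such that, for every $n$, the division values of level $p^n$ of the curves $E_v$ lie in the image of*
$$\mathcal O_{K_n,S}^\times\otimes\mathbb Q_p\longrightarrow\prod_{w\mid p}\mathrm H^1(K_{n,w},\mathbb Q_p(1)).$$

Applying Theorem A to the outer action attached to a Galois section gives the following.

**Corollary C.** *Let $Y$ be a hyperbolic curve over a number field $K$. Suppose that some finite étale cover of $Y_{\overline K}$ carries a non-isotrivial family of elliptic curves. Then the $S$-Selmer Section Conjecture of [BKL] holds for every regular $S$-integral model of $Y$.*

This covers all twists of affine modular curves and all affine hyperbolic curves of genus at most $1$.

**Remark 1.4.** Elliptic curves are usually produced from Galois representations by way of modularity. Helm and Voloch [HV] used Serre's Conjecture to find integral points on twisted modular curves over $\mathbb Q$. Steklov [Ste] has used this approach to attach elliptic curves over $\mathbb Q$ to finitely ramified Selmer sections of $\mathcal M_{1,1}$. Over general number fields, Patrikis, Voloch and Zarhin [PVZ] assume the Fontaine–Mazur Conjecture and other motivic conjectures. Without modularity, Stix [Sti] proved the $S$-Selmer Section Conjecture for the thrice-punctured line over $\mathbb Q$ and imaginary quadratic fields, where the unit group is finite.

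**Remark 1.5.** Our results fall short of the Section Conjecture. They say nothing about projective curves, which have no non-constant units, or about infinitely ramified actions. Moreover, Theorem A identifies $\rho$ with the outer action of $E$ on the abelianisation and on the decomposition groups above $p$. We do not prove that the two agree on all of $\Pi$ and all of $G_K$.

### 1.1. The method

The Galois action on a pro-$p$ fundamental group encodes the Kummer classes of certain units. This was discovered by Anderson and Ihara [AI] in genus $0$, and established by Nakamura [Na] in genus $1$, building on work of Bloch. We observe that the relevant cocycles make sense for an abstract outer action. They show that the local division values lie in the $p$-adic span of the global $S$-units.

This puts us in the situation of Skolem's method. Schanuel's Conjecture says that logarithms of units are in general position, a use of it which goes back at least to Waldschmidt, Roy [Ro] and Calegari–Mazur [CM]. It follows that the local division values are actual global units in almost every Artin-isotypic component which has few enough units.

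It remains to recover a curve from this partial information. We embed everything in $\mathbb C$ and take absolute values. As the level grows, the discrete Fourier transform of the resulting function converges to that of a Green function, and this limit determines the period lattice inside $T$ together with its conformal structure. The components we do not control are invisible in the limit, apart from those on which complex conjugation acts trivially. These are dealt with using Faltings's isogeny theorem.

### 1.2. Overview of sections

Section 2 introduces weakly global data and constructs them from outer actions. Section 3 contains the transcendence argument, and Section 4 the estimate for the uncontrolled components. Theorems A and B are proved in Section 5, and Corollary C in Section 6.

## 2. Local curves and their division values

We fix $\overline{\mathbb Q}\subset\overline{\mathbb Q}_p$, regard number fields as subfields of $\overline{\mathbb Q}$, and write $G=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)\supset G_p=\mathrm{Gal}(\overline{\mathbb Q}_p/\mathbb Q_p)$. For each place $v\mid p$ of $K$, choose a representative $\tau_v$ of the corresponding double coset in $G_p\backslash G/G_K$. We identify $K_v$ with the closure of $\tau_vK$, and $G_v$ with $G_K\cap\tau_v^{-1}G_p\tau_v$.

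Let $T$ be a free $\mathbb Z_p$-module of rank $2$ with a continuous action of $G_K$. For $n\ge2$ put
$$T_n=p^{-n}T/T,\qquad T_1=p^{-1}T/T,\qquad A_n=T_n\smallsetminus T_1,$$
and let $K_n$ be the field cut out by $T_n$.

### 2.1. Local data

A *framed curve* over an algebraically closed field of characteristic $0$ is a pair $P=(E,\alpha)$, where $E$ is an elliptic curve and $\alpha\colon T\to T_pE$ is an isomorphism. It has no non-trivial automorphisms. Its Weil pairing is an isomorphism $w_P\colon\bigwedge^2T\to\mathbb Z_p(1)$. For $\sigma\in G_K$ we put $P\sigma=(E,\alpha\sigma)$. For a field embedding $\gamma$ we write $\gamma P$ for the base change.

Let $\psi$ be a function on $E$ with divisor $\sum_{t\in E[p]}(t)-p^2(O)$. For $x,y\in A_n$, the division value
$$\psi_P(x,y)=\psi(\alpha x)/\psi(\alpha y)$$
depends only on the isomorphism class of $P$.

**Definition 2.1.** A *local datum* on $T$ consists of an elliptic curve $E_v/K_v$ and a $G_v$-equivariant isomorphism $\alpha_v\colon T\to T_pE_v$ for each $v\mid p$. It is *global* if there are an elliptic curve $E/K$, a $G_K$-equivariant isomorphism $\alpha\colon T\to T_pE$, and isomorphisms $E\otimes K_v\cong E_v$ taking $\alpha$ to $\alpha_v$.

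A local datum defines a framed curve $P_\tau$ over $\overline{\mathbb Q}_p$ for every $\tau\in G$, by the rules $P_{\tau_v}=(E_v,\alpha_v)$ and
$$P_{\delta\tau\sigma}=\delta P_\tau\,\sigma\qquad(\delta\in G_p,\ \sigma\in G_K).\tag{2.1}$$
These rules are consistent because $\alpha_v$ is equivariant. Only finitely many $j$-invariants occur among the $P_\tau$. The datum restricts to any finite extension of $K$, with the same curves $P_\tau$.

**Lemma 2.2.** *A local datum is global if and only if $P_1$ is defined over $\overline{\mathbb Q}$ and $P_\tau\cong\tau P_1$ for all $\tau\in G$. In particular, it is global if its restriction to a finite extension of $K$ is.*

*Proof.* The condition is clearly necessary. Suppose it holds, and write $P_1=(E,\alpha)$. For $\sigma\in G_K$ there is a unique isomorphism $f_\sigma\colon\sigma P_1\to P_1\sigma$, and uniqueness gives the cocycle condition.

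Choose a model of $E$ over a number field. Since $\mathrm{Aut}(E)$ acts faithfully on $E[p^2]$, the map $f_\sigma$ is the identity for $\sigma$ in an open subgroup. So $E$ descends to $K$, and $\alpha$ becomes equivariant. The isomorphism $\tau_vP_1\cong P_{\tau_v}$ is unique, and therefore defined over $K_v$. ∎

### 2.2. Weakly global data

Suppose now that there is a $G_K$-equivariant isomorphism $o\colon\bigwedge^2T\to\mathbb Z_p(1)$, and fix one. Given a local datum, define $a(\tau)\in\mathbb Z_p^\times$ by
$$\tau\circ o=a(\tau)\,w_{P_\tau}.\tag{2.2}$$
By (2.1), $a(\tau)$ depends only on the double coset $G_p\tau G_K$. In Theorem B we have $a(\tau)=1$. Write $K_{n,\tau}$ for the closure of $\tau K_n$ in $\overline{\mathbb Q}_p$.

**Definition 2.3.** The datum is *weakly global* if there is a finite set $S\ni p$ of rational primes with the following property. For all $n\ge2$ and $x,y\in A_n$, there is some $\kappa(x,y)\in\mathcal O_{K_n,S}^\times\otimes\mathbb Q_p$ such that
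$$\tau\kappa(x,y)=a(\tau)\cdot[\psi_{P_\tau}(x,y)]\quad\text{in }\mathrm H^1(K_{n,\tau},\mathbb Q_p(1))$$
for all $\tau\in G$. Here the brackets denote the Kummer class.

### 2.3. Kummer classes from an outer action

Let $\rho$ be as in Theorem A. For $v\mid p$, choose an isomorphism $\beta_v$ exhibiting $\rho|_{G_v}$ as coming from $E_v$. The abelianisations of the $\beta_v$ define a local datum on $T=\Pi^{\mathrm{ab}}$.

**Proposition 2.4.** *This local datum becomes weakly global over a finite extension of $K$.*

*Proof.* The group $I$ is its own normaliser in $\Pi$. Hence each $\rho(\sigma)$ is represented by an automorphism $f$ with $f(I)=I$, unique up to conjugation by an element of $I$. The pairs $(\sigma,f)$ form a profinite group $D$, which is an extension of $G_K$ by $I$.

The commutator identifies $\bigwedge^2T$ with $I$. For the fundamental group of a punctured elliptic curve, the composite $\bigwedge^2T\cong I\cong\mathbb Z_p(1)$ is the Weil pairing, up to a sign which we fix once and for all.

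The ratio of $\det T$ and the cyclotomic character is trivial on $G_v$ for every $v\mid p$. It has finite order, because every $\mathbb Z_p$-extension of $K$ is ramified at some place above $p$. After a finite extension we may therefore fix an equivariant isomorphism $o\colon I\to\mathbb Z_p(1)$. Let $S$ consist of $p$ and the primes below the places where $\rho$ ramifies.

*Construction of the classes.* Let $\Pi_n$ be the kernel of $\Pi\to T/p^nT\cong T_n$. It is the pro-$p$ fundamental group of a torus with punctures indexed by $T_n$. The inertia group at $x\in T_n$ is $\tilde xI\tilde x^{-1}$, for a lift $\tilde x\in\Pi$.

In $\Pi_n^{\mathrm{ab}}\otimes\mathbb Q_p$, the inertia groups span the quotient of $\mathbb Q_p[T_n]\otimes I$ by its $T_n$-invariants. The quotient by this span is two-dimensional, with trivial $T_n$-action. So $\Pi_n^{\mathrm{ab}}\otimes\mathbb Q_p$ is the direct sum of the inertia span and the $T_n$-invariants.

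Define $d\colon T_n\to\mathbb Z$ by $d=\mathbf 1_{T_1}-p^2\mathbf 1_{\{0\}}$. Its values sum to zero. Hence there is a unique homomorphism
$$\varphi\colon\Pi_n^{\mathrm{ab}}\otimes\mathbb Q_p\to I\otimes\mathbb Q_p$$
which kills the invariants and satisfies $\varphi(\tilde xz\tilde x^{-1})=d(x)z$ for $z\in I$. By uniqueness, $\varphi$ is $D$-equivariant.

For $x\in A_n$ and $(\sigma,f)\in D$ with $\sigma\in G_{K_n}$, put
$$\kappa_x(\sigma,f)=\varphi\bigl(\tilde x\,f(\tilde x)^{-1}\bigr).$$
The identity $\tilde x\,(ff')(\tilde x)^{-1}=\tilde xf(\tilde x)^{-1}\cdot f\bigl(\tilde xf'(\tilde x)^{-1}\bigr)$ shows that this is a cocycle.

If $f$ is conjugation by $z\in I$, the value of $\kappa_x$ is $(d(x)-d(0))z=-d(0)z$, which is independent of $x$. So $\kappa_x-\kappa_y$ descends to a continuous cocycle on $G_{K_n}$. It vanishes wherever $\rho$ is trivial, and in particular on the inertia groups outside $S$. Using $o$ and Kummer theory, we obtain
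$$\kappa(x,y)\in\mathrm H^1(G_{K_n,S},\mathbb Q_p(1))=\mathcal O_{K_n,S}^\times\otimes\mathbb Q_p.$$

*Localisation.* Fix $\tau\in G$. Transporting the appropriate $\beta_v$ by an element of $G_p$ and an element of $D$, we identify $\Pi$ with the fundamental group of the punctured curve $E\smallsetminus\{O\}$ underlying $P_\tau$. This identification respects the framing and the outer action of the Galois group of $K_{n,\tau}$.

Let $D_O$ be the decomposition group containing $I$, taken over $K_{n,\tau}$. Then $\Pi_nD_O$ is the geometrically pro-$p$ fundamental group of the cover $[p^n]\colon E\smallsetminus E[p^n]\to E\smallsetminus\{O\}$. Let $k_\psi$ be a Kummer cocycle of the unit $\psi$ on this group.

Under the canonical identification $I\cong\mathbb Z_p(1)$, the restriction of $k_\psi$ to $\Pi_n$ is $\varphi$. Indeed, $d$ is the divisor of $\psi$, and the product of the translates of $\psi$ by $E[p^n]$ is constant. If $\delta\in D_O$ induces $(\sigma,f)$, then $\tilde x\delta\tilde x^{-1}=\tilde xf(\tilde x)^{-1}\cdot\delta$, and so
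$$k_\psi(\tilde x\delta\tilde x^{-1})=\kappa_x(\sigma,f)+k_\psi(\delta).$$

The left side is the restriction of $k_\psi$ to a decomposition group at the puncture $x$. As $\psi$ has neither a zero nor a pole there, it represents the Kummer class of $\psi(x)$. Thus $\kappa_x-\kappa_y$ represents $[\psi_{P_\tau}(x,y)]$. Replacing the canonical identification $I\cong\mathbb Z_p(1)$ by $\tau\circ o$ multiplies this class by $a(\tau)$. ∎

## 3. Logarithms of units

From now until the end of Section 5, we fix a weakly global datum and a set $S$ as in Definition 2.3.

Let $R$ be the algebraic closure in $\overline{\mathbb Q}_p$ of the field generated by the $j(P_\tau)$. Let $\mathsf k$ be the algebraic closure in $\overline{\mathbb Q}_p$ of the field generated by the $a(\tau)$. Both are countable, and we write $t$ and $t'$ for their transcendence degrees, which are finite. Every $P_\tau$ is defined over $R$. We put
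$$V=\mathsf k\otimes_{\mathbb Z}R^\times\ \supset\ \mathcal U=\mathsf k\otimes_{\mathbb Z}\mathcal O_{\overline{\mathbb Q},S}^\times,$$
and write these groups additively. Field automorphisms will always act on the second tensor factor only.

Let $\log$ be the $p$-adic logarithm with $\log p=0$. Choose $L\in\mathbb Q_p$ transcendental over the countable field generated by $\log R^\times$. We use the branch $\mathrm{Log}(u)=\log u+\mathrm{ord}_p(u)L$. It defines a $\mathsf k$-linear map $\mathrm{Log}\colon V\to\overline{\mathbb Q}_p$, and a $\mathbb Q_p$-linear map on each $\mathrm H^1(K_{n,\tau},\mathbb Q_p(1))$.

### 3.1. The function of division values

Let $\Omega_n$ be the quotient of $G\times T_n$ by the relations $(\tau\sigma,x)=(\tau,\sigma x)$ for $\sigma\in G_K$. It is a finite $G$-set, fibred over $G/G_K$ with fibres $T_n$. Define $m_n\colon\Omega_n\to V$ by
$$m_n(\tau,x)=\frac{a(\tau)}{\#A_n}\otimes\prod_{y\in A_n}\psi_{P_\tau}(x,y)\quad(x\in A_n),\qquad m_n(\tau,x)=0\quad(x\in T_1).$$
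Call a function $\Omega_n\to V$ *global* if it takes values in $\mathcal U$ and is $G$-equivariant. Then:

> **(3.1)** The function $\mathrm{Log}\circ m_n$ is a $\mathbb Q_p$-linear combination of functions $\mathrm{Log}\circ u$ with $u$ global.

To see this, let $\kappa(x)$ be the average of $\kappa(x,y)$ over $y\in A_n$, and put $\kappa(x)=0$ for $x\in T_1$. Then $\mathrm{Log}\,\tau\kappa(x)=\mathrm{Log}\,m_n(\tau,x)$. This identity persists when $\kappa(x)$ is replaced by the average of $\sigma^{-1}\kappa(\sigma x)$ over $\sigma\in\mathrm{Gal}(K_n/K)$. The function $(\tau,x)\mapsto\tau\kappa(x)$ is then well defined and equivariant, which proves (3.1).

### 3.2. General position

**Lemma 3.1.** *There is a finite-dimensional subspace $V_1\subset V$ with the following property. Any elements of $V$ which are linearly independent modulo $V_1$ have logarithms which are algebraically independent over $\mathsf k_1=\mathsf k(\mathrm{Log}\,V_1)$.*

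*Proof.* For a finite-dimensional subspace $V'\subset V$, put
$$\mathrm{def}(V')=\dim V'-\operatorname{trdeg}_{\mathsf k}\mathsf k(\mathrm{Log}\,V').$$
This is non-decreasing in $V'$. If it is bounded, any $V_1$ attaining the maximum has the required property.

To bound it, we may assume that $V'$ is spanned by multiplicatively independent elements $u_1,\dots,u_{N-1},p$ of $R^\times$. The numbers $\log u_i$ are linearly independent over $\mathbb Q$. Suitable non-zero integer multiples of them lie in the disc of convergence and have exponentials in $R$. By Theorem 1.2, the $\log u_i$ generate a field of transcendence degree at least $N-1-t$. The field $\mathsf k(\mathrm{Log}\,V')$ contains these numbers as well as $L=\mathrm{Log}\,p$. Hence $\mathrm{def}(V')\le t+t'$. ∎

**Lemma 3.2.** *Let $B$ be a polynomial ring over a field $F$, and let $U$ be an $h\times r$ matrix of distinct variables of $B$, with $r<h$. Let $\nu\in B^h$ have entries of degree at most $1$. If $\nu=Ux$ with $x\in\mathrm{Frac}(B)^r$, then $x\in F^r$.*

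*Proof.* We may assume $r\ge1$. By Cramer's rule, each maximal minor of $U$ is a common denominator for the entries of $x$. There are at least two such minors, and they are non-associate irreducible polynomials. So $x\in B^r$. Since $U$ is injective, comparing terms of top degree shows that $x$ is constant. ∎

In what follows, $W$ always denotes an irreducible Artin representation of $G$ over $\mathsf k$. We write $e_W$ for the projector onto the $W$-isotypic part of a space of functions on $\Omega_n$, with $G$ acting through the domain. For a place $\ell$ of $\mathbb Q$, let $G_\ell$ be a decomposition group.

By Dirichlet's unit theorem, the multiplicity of $W^\vee$ in $\mathcal U$ is at most
$$r(W)=\sum_{\ell\in S\cup\{\infty\}}\dim W^{G_\ell}.$$
We call $W$ *good* if $r(W)<\dim W$.

**Proposition 3.3.** *For all but finitely many good $W$, and for every $n$, the function $e_Wm_n$ is the sum of a global function and a function with values in $V_1$.*

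*Proof.* The isotypic parts of $\mathcal U$ are linearly independent, so only finitely many of them meet $V_1$ non-trivially. Let $W$ be good, and suppose that the $W^\vee$-isotypic part of $\mathcal U$ meets $V_1$ trivially. Put $h=\dim W$.

Choose a basis of $W$ and a basis $u_1,\dots,u_r$ of $(W\otimes\mathcal U)^G$, so that $r<h$. By Schur's lemma, the coordinates $u_{ij}\in\mathcal U$ of the $u_j$ form a basis of the $W^\vee$-isotypic part. Extend the $u_{ij}$ to a basis of $V$ modulo $V_1$. By Lemma 3.1, the logarithms of this basis are the variables of a polynomial ring $B\subset\overline{\mathbb Q}_p$ over $\mathsf k_1$. Put $U=(\mathrm{Log}\,u_{ij})$.

Let $\pi$ be any $G$-equivariant linear map from the $\mathsf k$-valued functions on $\Omega_n$ to $W$. It sends global functions into $(W\otimes\mathcal U)^G$. By (3.1), the vector $\nu=\mathrm{Log}\,\pi(m_n)$ lies in the column span of $U$ over $\overline{\mathbb Q}_p$, and hence over $\mathrm{Frac}(B)$.

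Each entry of $\nu$ is an element of $\mathsf k_1$ plus a $\mathsf k$-linear form in the variables. By Lemma 3.2, $\nu=Ux$ with $x\in\mathsf k_1^r$. Comparing coefficients of the variables $\mathrm{Log}\,u_{1j}$ gives $x\in\mathsf k^r$.

The kernel of $\mathrm{Log}$ lies in $V_1$, by Lemma 3.1. Hence $\pi(m_n)-\sum_jx_ju_j\in W\otimes V_1$. Since $e_W$ is a sum of equivariant maps factoring through $W$, the proposition follows. ∎

## 4. Negligible representations

We now show that the representations left out by Proposition 3.3 contribute almost nothing to a given Fourier coefficient, with one possible exception. Fix an embedding $\theta\colon\mathsf k\to\mathbb C$, and use it to regard each $W$ as a complex representation.

Give the complex functions on $\Omega_n$ the inner product
$$\langle f,f'\rangle=p^{-2n}\sum_{\omega\in\Omega_n}f(\omega)\overline{f'(\omega)}.$$
Put $T^\vee=\mathrm{Hom}(T,\mathbb Z_p)$. For $\tau\in G$ and $\xi\in T^\vee$, let $\chi_{\tau,\xi}$ be the function supported on the fibre over $\tau G_K$ given by
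$$\chi_{\tau,\xi}(\tau,x)=e^{2\pi i\xi(x)},\qquad\xi(x)\in p^{-n}\mathbb Z/\mathbb Z.$$
We omit $n$ from the notation. These functions form an orthonormal basis, which $G$ permutes. More precisely, $g\chi_{\tau,\xi}=\chi_{g\tau,\xi}$ for $g\in G$, and $\chi_{\tau\sigma,\xi}=\chi_{\tau,\sigma\xi}$ for $\sigma\in G_K$.

**Definition 4.1.** A set $\mathfrak B$ of irreducible representations is *negligible* if there is a finite union of lines in $T^\vee\otimes\mathbb Q_p$ such that
$$\sum_{W\in\mathfrak B}\|e_W\chi_{\tau,\xi}\|^2\longrightarrow0\qquad(n\to\infty)$$
for all $\tau\in G$ and all $\xi\in T^\vee$ outside these lines.

Finite unions of negligible sets are negligible. The Cauchy–Schwarz inequality gives:

> **(4.1)** Suppose that functions $f_n$ on $\Omega_n$ have bounded norms, and that $e_Wf_n=0$ for all $W$ outside a fixed negligible set. Then $\langle f_n,\chi_{\tau,\xi}\rangle\to0$ for all $\tau$ and all $\xi$ outside finitely many lines.

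Call $g\in G$ *regular* if every conjugate of $g$ lies in $G_K$ and acts on $T$ with infinite order. Every $G_\ell$ with $\ell$ finite contains a regular element. Indeed, $\det T$ is the cyclotomic character, which has infinite image on $G_\ell$.

**Lemma 4.2.** *If $g$ is regular and $\varepsilon>0$, then the set of $W$ with $\dim W^g\ge\varepsilon\dim W$ is negligible. In particular, every finite set is negligible.*

*Proof.* Let $Q$ be the orthogonal projector onto the $g$-invariant functions. By Schur's lemma, $\int_G\gamma^{-1}Q\gamma\,d\gamma$ acts on the $W$-isotypic part as the scalar $\dim W^g/\dim W$. Hence
$$\sum_W\frac{\dim W^g}{\dim W}\,\|e_W\chi_{\tau,\xi}\|^2=\int_G\|Q\chi_{\delta,\xi}\|^2\,d\delta=\int_G\frac{d\delta}{N_n(\delta)},$$
where $N_n(\delta)$ is the size of the orbit of $\xi\bmod p^n$ under the powers of $\delta^{-1}g\delta$.

Let $\mathcal L(\delta)\subset T^\vee\otimes\mathbb Q_p$ be the space of vectors fixed by some positive power of $\delta^{-1}g\delta$. It has dimension at most $1$, and $N_n(\delta)\to\infty$ unless $\xi\in\mathcal L(\delta)$.

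We have $\mathcal L(\delta\sigma)=\sigma^{-1}\mathcal L(\delta)$ for $\sigma\in G_K$. So, for $\xi\ne0$, the set of $\delta$ with $\xi\in\mathcal L(\delta)$ meets a coset $\delta_0G_K$ in measure zero, unless $\mathcal L(\delta_0)$ is a line with finite $G_K$-orbit and $\xi$ lies on a line of this orbit. There are finitely many cosets, so this excludes finitely many lines. For all other $\xi$, the integral tends to $0$ by dominated convergence.

For the last assertion, note that a suitable power of a regular element is regular and acts trivially on any given finite set of representations. ∎

Let $N\subset G$ be the closed normal subgroup generated by the complex conjugations. We call $W$ *even* if $N$ acts trivially on it. We call $T$ *even* if $N\cap G_K$ acts on it through a finite group.

**Proposition 4.3.** *There is a negligible set $\mathfrak B$ such that every $W\notin\mathfrak B$ occurring in the functions on some $\Omega_n$ is good or even. If $T$ is not even, we may take all such $W$ to be good.*

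*Proof.* Let $\widetilde K$ be the Galois closure of $K_2$ over $\mathbb Q$, and put $H=N\cap G_{\widetilde K}$. This group is open in $N$ and normal in $G$, and it acts on $T$ through a torsion-free group. Write $d^-(W)$ for the dimension of the $(-1)$-eigenspace of a complex conjugation on $W$.

Suppose first that $T$ is not even. For $\delta\in G$, let $H_\delta$ consist of those $g\in H$ for which $\delta^{-1}g\delta$ acts trivially on $T$. There are finitely many such subgroups, and each is closed of infinite index in $H$. So their union is nowhere dense. Finite products of complex conjugations are dense in $N$, so one such product $g=c_1\cdots c_k$ lies in $H$ and in no $H_\delta$. This element is regular.

Let $\mathfrak B_0$ be the negligible set of $W$ with $\dim W^g\ge\frac12\dim W$. It contains every even $W$. The codimension of $W^g$ is at most $k\,d^-(W)$, so every $W\notin\mathfrak B_0$ satisfies
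$$d^-(W)\ge\frac{\dim W}{2k}.\tag{4.2}$$

Suppose next that $T$ is even. Then $H$ acts trivially on $T$, and hence on every $\Omega_n$. The finite group $N/H$ is generated by some number $k\geq1$ of complex conjugations. If $W$ occurs in the functions on $\Omega_n$ and is not even, then $W^N=0$, and (4.2) follows. In this case we put $\mathfrak B_0=\emptyset$.

In both cases, choose a regular element $g_\ell\in G_\ell$ for each $\ell\in S$. Let $\mathfrak B$ consist of $\mathfrak B_0$ and all $W$ with
$$\dim W^{g_\ell}\ge\frac{\dim W}{2k\,\#S}\quad\text{for some }\ell\in S.$$
It is negligible by Lemma 4.2. If $W\notin\mathfrak B$ satisfies (4.2), then
$$r(W)<\dim W-d^-(W)+\frac{\dim W}{2k}\le\dim W.$$
So $W$ is good. ∎

## 5. Recovering the curve

### 5.1. Fourier coefficients of division values

Let $P=(E,\alpha)$ be a framed curve over $\mathbb C$, and write $E(\mathbb C)=\mathbb C/\Lambda$. The framing embeds $\Lambda$ in $T$, and $\Lambda^\vee=\mathrm{Hom}(\Lambda,\mathbb Z)$ in $T^\vee$. Viewing $\xi\in\Lambda^\vee$ as a real linear form on $\mathbb C$, put
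$$q(\xi)=\mathrm{area}(\mathbb C/\Lambda)\,|\xi|^2.$$
This is a positive definite quadratic form of determinant $1$. For $\xi\in T^\vee\smallsetminus pT^\vee$, define
$$b_P(\xi)=\begin{cases}\dfrac{p^2}{2\pi q(\xi)}&\text{if }\xi\in\Lambda^\vee,\\[1ex]0&\text{otherwise.}\end{cases}$$
Let $\lambda_{P,n}\colon T_n\to\mathbb R$ vanish on $T_1$ and send $x\in A_n$ to the average of $\log|\psi_P(x,y)|$ over $y\in A_n$.

The next lemma rests on the Fourier expansion familiar from Kronecker's second limit formula. Norms on $T_n$ are taken with respect to the uniform probability measure.

**Lemma 5.1.** *The $\lambda_{P,n}$ have bounded $L^2$-norms, and for $\xi\in T^\vee\smallsetminus pT^\vee$ we have*
$$\lim_{n\to\infty}p^{-2n}\sum_{x\in T_n}\lambda_{P,n}(x)\,e^{-2\pi i\xi(x)}=b_P(\xi).$$

*Proof.* Put $f=\log|\psi|$, so that $\Delta f=2\pi\operatorname{div}\psi$. For $\xi\in\Lambda^\vee\smallsetminus p\Lambda^\vee$, the character $e^{2\pi i\xi}$ sums to zero over $E[p]$ and has Laplace eigenvalue $-4\pi^2|\xi|^2$. Hence the Fourier coefficient of $f$ at $\xi$ is $p^2/(2\pi q(\xi))$.

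The singularities of $f$ are logarithmic and lie in $E[p]$. The points of $A_n$ are at distance $\gg p^{-n}$ from them. Truncate $f$ and approximate the truncation uniformly. For each $\varepsilon>0$, this gives a trigonometric polynomial within $\varepsilon$ of $f$ in $L^2$, both on the torus and on $A_n$ for all large $n$.

The coefficient at $\xi\in T^\vee$ of the restriction of a trigonometric polynomial to $T_n$ is the sum of its coefficients at those $\xi'\in\Lambda^\vee$ with $\xi'\equiv\xi\bmod p^n$. For large $n$, this is its coefficient at $\xi$ if $\xi\in\Lambda^\vee$, and $0$ otherwise.

Finally, $\lambda_{P,n}-f$ is a bounded constant on $A_n$, and $T_1$ has bounded size. Since $\xi\ne0$, neither affects the limit. ∎

**Lemma 5.2.** *Let $P,P'$ be framed curves over $\mathbb C$, and let $a,a'\in\mathbb C^\times$. Suppose that $a\,b_P=a'b_{P'}$ outside finitely many lines. Then $a=a'$. Moreover, $P\cong P'$ if $w_P=w_{P'}$, and $j(P')=\overline{j(P)}$ if $w_P=-w_{P'}$.*

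*Proof.* The elements of $\Lambda^\vee\smallsetminus p\Lambda^\vee$ lying outside finitely many lines generate $\Lambda^\vee$ and are Zariski-dense. So the two lattices coincide inside $T$, and $aq'=a'q$. Both forms are positive of determinant $1$, whence $q=q'$ and $a=a'$.

The identity of the lattice therefore induces an isomorphism of real tori, compatible with the framings, which is holomorphic or antiholomorphic. The Weil pairing is the exponential of the intersection pairing. So the map is holomorphic precisely when the Weil pairings agree. ∎

For a field embedding $\iota\colon R\to\mathbb C$, define $\mathrm{lg}_\iota\colon V\to\mathbb C$ by $\mathrm{lg}_\iota(z\otimes u)=\theta(z)\log|\iota u|$. Composition with $\mathrm{lg}_\iota$ commutes with the projectors $e_W$. On the fibre over $\tau$, we have
$$\mathrm{lg}_\iota m_n=\theta(a(\tau))\,\lambda_{\iota P_\tau,n}.$$

We will remove the error term $V_1$ of Proposition 3.3 by averaging. Let $R'\subset R$ be a subfield over which $R$ is algebraic and over which all the curves underlying the $P_\tau$ have models. Put $\Gamma=\mathrm{Gal}(R/R')$, let $\mathrm{Av}\colon V\to V^\Gamma$ be the averaging map, and put
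$$m_n'=(1-\mathrm{Av})\circ m_n.$$
For each $\tau$, the group $\Gamma$ acts on $T$ through the framing of $P_\tau$.

**Lemma 5.3.** *The functions $\mathrm{lg}_\iota m'_n$ have bounded norms. If $\Gamma$, acting through $P_\tau$, has no finite orbit on $T^\vee\smallsetminus\{0\}$, then*
$$\lim_{n\to\infty}\langle\mathrm{lg}_\iota m_n',\chi_{\tau,\xi}\rangle=\theta(a(\tau))\,b_{\iota P_\tau}(\xi)\qquad(\xi\in T^\vee\smallsetminus pT^\vee).$$

*Proof.* For $\gamma\in\Gamma$ we have $\gamma\,m_n(\tau,x)=m_n(\tau,\gamma x)$. So on the fibre over $\tau$, the function $\mathrm{lg}_\iota\mathrm{Av}\,m_n$ is the orthogonal projection of $\mathrm{lg}_\iota m_n$ onto the $\Gamma$-invariant functions. Its coefficient at $\xi$ is at most $\|\mathrm{lg}_\iota m_n\|$ divided by the square root of the size of the orbit of $\xi\bmod p^n$. Now apply Lemma 5.1. ∎

### 5.2. Algebraicity

**Proposition 5.4.** *Every $j(P_\tau)$ is algebraic.*

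*Proof.* Take $R'$ to be a finitely generated extension of $\overline{\mathbb Q}$, large enough that $\Gamma$ fixes $V_1$. Then $\Gamma$ fixes $\mathcal U$ as well. By Proposition 3.3, $e_Wm_n'=0$ for all but finitely many good $W$.

If $j(P_\tau)$ is algebraic, then $m'_n$ vanishes on the fibre over $\tau$. If it is transcendental, then $\Gamma$ acts on $T$ through an open subgroup of $\mathrm{SL}(T)$ by Igusa's theorem [Ig], so Lemma 5.3 applies.

Fix a complex conjugation $c\in G$. For any embedding $\iota$, the functions $(1-c)\,\mathrm{lg}_\iota m_n'$ have zero component in every even $W$, and in all but finitely many good $W$. By Proposition 4.3 and (4.1), their coefficients against $\chi_{\tau,\xi}$ tend to zero for $\xi$ outside finitely many lines.

Suppose that $j=j(P_\tau)$ is transcendental. Then $j'=j(P_{c\tau})$ is transcendental too, and
$$\theta(a(\tau))\,b_{\iota P_\tau}=\theta(a(c\tau))\,b_{\iota P_{c\tau}}$$
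outside finitely many lines. Lemma 5.2 gives $a(\tau)=a(c\tau)$. Since $c$ inverts roots of unity, (2.2) gives $w_{P_{c\tau}}=-w_{P_\tau}$. By Lemma 5.2 again,
$$\iota(j')=\overline{\iota(j)}\qquad\text{for every embedding }\iota\colon R\to\mathbb C.$$

This is impossible if $j$ and $j'$ are algebraically independent. Otherwise they satisfy a non-zero polynomial $F\in\mathbb Q[X,Y]$. Since $\iota(j)$ can be any transcendental number, $F(z,\bar z)=0$ for a dense set of $z\in\mathbb C$. This forces $F=0$, a contradiction. ∎

### 5.3. Descent

**Theorem 5.5.** *Every weakly global datum is global.*

*Proof.* By Proposition 5.4, $R=\overline{\mathbb Q}$. This time take $R'$ to be a Galois number field, large enough that $\Gamma$ fixes $V_1$. As $\Gamma$ is normal in $G$, the map $1-\mathrm{Av}$ preserves global functions, and it kills $V_1$. So $e_Wm_n'$ is global for all but finitely many good $W$.

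Lemma 5.3 applies to every $\tau$. Indeed, at a place of good reduction not dividing $p$, no Frobenius eigenvalue of an elliptic curve is a root of unity.

For $g\in G$ and $\iota\colon\overline{\mathbb Q}\to\mathbb C$, consider the functions
$$\Phi_n(\omega)=\mathrm{lg}_{\iota g}\,m_n'(\omega)-\mathrm{lg}_\iota\,m'_n(g\omega).$$
The operation taking $m_n'$ to $\Phi_n$ commutes with every $e_W$ and kills global functions. So $e_W\Phi_n=0$ for all but finitely many good $W$.

Suppose that $\Phi_n$ has zero component outside a negligible set. Then (4.1) and Lemma 5.3 give
$$\theta(a(\tau))\,b_{\iota gP_\tau}=\theta(a(g\tau))\,b_{\iota P_{g\tau}}$$
outside finitely many lines. By Lemma 5.2, $a(\tau)=a(g\tau)$. By (2.2), the framed curves $gP_\tau$ and $P_{g\tau}$ then have the same Weil pairing. So Lemma 5.2 yields
$$gP_\tau\cong P_{g\tau}\qquad\text{for all }\tau\in G.\tag{5.1}$$

If $T$ is not even, Proposition 4.3 shows that this reasoning applies to every $g\in G$. The datum is then global by Lemma 2.2. It remains to show that $T$ cannot be even.

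Suppose that it is. Let $c$ be any complex conjugation, and choose $\iota$ inducing it. For $g=c$ we have $\mathrm{lg}_{\iota c}=\mathrm{lg}_\iota$, so $\Phi_n=(1-c)\,\mathrm{lg}_\iota m_n'$. This has zero component in every even $W$ as well. By Proposition 4.3, (5.1) holds for every complex conjugation, and hence for finite products of them.

Write $P_1=(E,\alpha)$. Choose a Galois number field $K'\supset K_2$ over which $E$ has a model with rational $p^2$-torsion. Then $N\cap G_{K'}$ acts on $T$ through a finite torsion-free group, that is, trivially.

For $\sigma\in G_{K'}$, the element $g=c\cdot\sigma c\sigma^{-1}$ is a product of two complex conjugations and lies in $N\cap G_{K'}$. By (5.1) and (2.1), we have $gP_1\cong P_g=P_1$. So $g$ acts on $T_pE$ through $\mathrm{Aut}(E)$. It acts trivially on $E[p^2]$, and therefore trivially on $T_pE$.

Thus $\sigma$ and $c\sigma c$ act in the same way on $T_pE$. In other words, the map $c\colon T_pE\to T_p(cE)$ is $G_{K'}$-equivariant. By Faltings's isogeny theorem [Fa], it lies in $\mathrm{Hom}(E,cE)\otimes\mathbb Z_p$.

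Via $\iota$, this same map is induced by the isomorphism of period lattices given by complex conjugation. The group $\mathrm{Hom}(E,cE)$ is saturated in the group of all homomorphisms between these lattices. So the lattice isomorphism comes from a homomorphism of elliptic curves, and is $\mathbb C$-linear. But it is antilinear and non-zero, a contradiction. ∎

*Proof of Theorem A.* By Proposition 2.4 and Theorem 5.5, the local datum attached to $\rho$ becomes global over a finite extension of $K$. By Lemma 2.2, it is global over $K$. ∎

*Proof of Theorem B.* Condition (2) says that the datum is weakly global, with $a(\tau)=1$. So (2) implies (1) by Theorem 5.5.

Conversely, let $E/K$ be an elliptic curve, and let $S$ contain $p$ and the primes of bad reduction. At a place outside $S$, the $p$-power torsion points have distinct reductions. So the division values of $E$ are $S$-units. ∎

## 6. Selmer sections

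Let $Y/K$ be a hyperbolic curve with a regular $S$-integral model. A section $s$ of $\pi_1^{\text{ét}}(Y)\to G_K$ is *$S$-Selmer* if its restriction to each decomposition group is induced by a point $y_v\in Y(K_v)$, integral for $v\notin S$. The $S$-Selmer Section Conjecture asserts that every such section is induced by an $S$-integral point.

We use two facts from [BKL, §2].

1. The adelic point $(y_v)$ survives finite descent, and it determines $s$ up to conjugacy. This is due to Harari–Stix and Porowski.
2. If $Z\subset Y$ is a finite closed subscheme, and an adelic point surviving finite descent lies in $Z(K_v)$ for all finite $v$, then it is a rational point. This is the theorem of the diagonal, due to Stoll [Sto] for projective curves.

*Proof of Corollary C.* Let $s$ be an $S$-Selmer section. Let $Y'$ be a connected finite étale cover of $Y_{\overline K}$ carrying a non-isotrivial elliptic curve $\mathcal A\to Y'$. Choose a finite extension $L/K$ over which both are defined and over which $s$ lifts to a section $s'$ of $Y'$.

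At each place $w$ of $L$, the section $s'$ is induced by a point $y'_w$ above the corresponding $y_v$. Spreading out the cover and the family, we find a finite set $S'$ of places of $L$ such that the fibre $\mathcal A_{y'_w}$ has good reduction for all $w\notin S'$.

Fix a prime $p$. The family $\mathcal A\smallsetminus\{O\}\to Y'$ gives an outer action of $\pi_1^{\text{ét}}(Y')$ on $\Pi$. Its pullback along $s'$ is an outer action of type $(1,1)$ over $L$, whose restriction to $G_w$ comes from $\mathcal A_{y'_w}$. In particular, it is unramified outside $S'$ and the places above $p$.

Theorem A provides an elliptic curve $E^{(p)}/L$ with $E^{(p)}\otimes L_w\cong\mathcal A_{y'_w}$ for all $w\mid p$. This curve has good reduction outside $S'$. For $w\mid p$ this follows from the isomorphism just given, and for $w\nmid p$ from the criterion of Néron–Ogg–Shafarevich.

By Shafarevich's theorem, the curves $E^{(p)}$ have only finitely many $j$-invariants as $p$ varies. The $j$-invariant of $\mathcal A$ is non-constant, so the points $y'_w$, for $w$ finite, all lie on one finite closed subscheme of $Y'$. Let $Z$ be its image in $Y$.

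By the second fact above, $(y_v)$ is a rational point $y\in Z(K)$. It is $S$-integral because the $y_v$ are integral outside $S$. By the first fact, $s$ is the section induced by $y$. ∎

We close by checking the examples given in the introduction. An affine modular curve has a finite étale cover carrying a universal elliptic curve, after removing none of its points when it is a fine moduli space, and with its stack structure understood otherwise. Over $\overline K$, an affine hyperbolic curve of genus $0$ is an open subset of $\mathbb P^1\smallsetminus\{0,1,\infty\}$, and so carries the Legendre family. One of genus $1$ is an open subset of $E\smallsetminus\{O\}$. Its preimage under multiplication by $2$ lies in $E\smallsetminus E[2]$, which maps to a thrice-punctured line by the $x$-coordinate.
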